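\documentclass{article}
\usepackage[totalwidth=380pt, totalheight=600pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Equivariant punctual Hilbert schemes and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
Evain proved that the quasi-homogeneous ideals of finite colength in $k[x,y]$
with a given Hilbert function form a smooth irreducible scheme. We give a short
proof by linear algebra over $k[x]$. All these ideals are obtained from one open
subset of an affine space of matrices by Cramer's rule, and this remains true
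over any local ring. Smoothness and irreducibility follow together, for all
weights and in every characteristic.
\\
As by-products, any two of these ideals lie on a single rational curve, and
Evain's theorem on the minimal staircase becomes a corollary.

\section*{Introduction}

Let $k$ be an algebraically closed field and let $a,b$ be coprime integers. The
torus $T_{ab}=\{(t^{-b},t^a),\ t\in k^*\}$ acts on the plane, hence on the
Hilbert scheme $\HH$ of its finite subschemes. The fixed scheme $\HH_{ab}$
parametrizes the ideals $I\subset k[x,y]$ of finite colength which are
homogeneous for the grading $\deg x=-b$, $\deg y=a$. It is the disjoint union of
the open and closed subschemes $\HH_{ab}(H)$ on which the Hilbert function
$d\mapsto\dim (k[x,y]/I)_d$ is a given function $H:\ZZ\to\NN$. The main result
of \cite{evain} says that these pieces are the irreducible components.

\begin{thm}[Evain]\label{main}
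Every non-empty $\HH_{ab}(H)$ is smooth and irreducible, and in particular
connected.
\end{thm}

\noindent
The case of the standard grading goes back to Iarrobino \cite{iarrobino77}.
Evain obtains smoothness from theorems of Fogarty \cite{fogarty} and Iversen
\cite{iversen}. For connectedness he computes the tangent spaces at monomial
ideals, builds charts on the Bia\l ynicki-Birula cells, degenerates from one
cell to another, and proves that the process can end in only one cell. Maclagan
and Smith \cite{maclagan-smith} extended the theorem to all multigraded Hilbert
schemes of $\ZZ[x,y]$, a generality which we do not consider. They too join
every point to a distinguished monomial ideal by a chain of curves, and they
prove smoothness by computing tangent spaces along the chain.

\medskip\noindent
\textbf{On the proof.}\\
Let $n$ be the colength. An ideal $I$ of $\HH_{ab}(H)$ contains a polynomial $g$
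which is monic of degree $n$ in $y$, and $I/(g)$ is a free graded $k[x]$-module
of rank $n$. The degrees of a homogeneous basis $f=(f_1,\dots,f_n)$ are forced
by $H$ (lemma~\ref{basis}). Multiplication by $y$ is then recorded by a square
matrix $B$ and a column $c$, with entries in $k[x]$ of known degrees:
\[
yf=Bf+gc .
\]
The point is that $(B,c)$ has no equation to satisfy. Any pair in a certain open
subset $U$ of an affine space defines an ideal of $\HH_{ab}(H)$ by the formulas
$g=\det(y-B)$ and $f=\adj(y-B)\,c$ (proposition~\ref{map}), and every ideal
arises in this way (proposition~\ref{onto}). This gives irreducibility. The same
statement over Artin rings gives smoothness.

The argument involves no monomial ideal, cell decomposition or tangent space,
and it does not separate cases according to the sign of $ab$. Beyond elementary
algebra and the existence of $\HH$, it uses only the infinitesimal criterion of
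smoothness. In particular the smoothness of $\HH$ is not assumed.

Two known ideas lie behind it. The first is to dominate a family of codimension
two ideals by a space of Hilbert--Burch matrices. This is Ellingsrud's method
\cite{ellingsrud}. It is applied with non-minimal resolutions to the standard
grading in \cite[\S 2.2]{iarrobino05}, and a similar argument proves the
connectedness of Hilbert function strata of projective planes in \cite{dnvdb}.
Our $g,f_1,\dots,f_n$ are, up to sign, the maximal minors of $(y-B\mid c)$,
although we never need the Hilbert--Burch theorem. Matrices of this shape, one
family for each monomial ideal, describe the cells of $\HH$ in
\cite{es,conca-valla,oszer}. The second idea is the correspondence of Latimer
and MacDuffee \cite{latimer} between ideal classes modulo $g$ and matrices with
characteristic polynomial $g$. Garner and Kivinen \cite[\S 3]{garner-kivinen}
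use it in the form ``a matrix and a vector'' for the Hilbert schemes of a fixed
plane curve germ. What is added here is that, when $g$ is allowed to vary, a
single space of pairs $(B,c)$ depending only on $H$ covers the whole of
$\HH_{ab}(H)$, whatever the weights. I have not found the resulting proof of
theorem~\ref{main} in the literature.

\medskip\noindent
\textbf{By-products of the proof.}
The parametrization shows that $\HH_{ab}(H)$ is unirational and that one
rational curve suffices to join two of its points. The existence of a minimal
staircase, which is the last step of the proof in \cite{evain}, can now be
deduced from the theorem. These consequences are in section~\ref{consequences},
which plays no part in the proof.

\section{The ideals of $\HH_{ab}(H)$ as modules over $k[x]$}

In this section we fix the notation and attach to $H$ a list of degrees
$d_1,\dots,d_n$.

\subsection{Notation}

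Put $p=\deg x$ and $q=\deg y$. After exchanging the variables and reversing the
grading if necessary, we have $p>0$. The integer $q$ is arbitrary. We assume
that $\HH_{ab}(H)$ is not empty and put $n=\sum_d H(d)$. For $n=0$ the scheme is
a reduced point, so let $n\geq1$.

The scheme $\HH_{ab}(H)$ is of finite type over $k$. Its points with values in a
$k$-algebra $K$ are the homogeneous ideals $I\subset K[x,y]$ such that
$(K[x,y]/I)_d$ is a locally free $K$-module of rank $H(d)$ for every $d$. Let
\[
L_K=K[x]\oplus K[x]\,y\oplus\dots\oplus K[x]\,y^{n-1}.
\]
Since $p>0$, each graded piece of $L_K$ is a free $K$-module of finite rank. If
$g\in K[x,y]$ is monic of degree $n$ in $y$, division by $g$ gives
\begin{equation}\label{division}
K[x,y]=L_K\oplus g\,K[x,y].
\end{equation}

\subsection{A basis whose degrees depend only on $H$}

\begin{lm}\label{basis}
Let $K$ be a local $k$-algebra with residue field $\kappa$, let $I$ be a
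$K$-point of $\HH_{ab}(H)$, and let $F=I\cap L_K$.
\begin{itemize}
\item[a)] The ideal $I$ contains a homogeneous polynomial $g$ which is monic of
degree $n$ in $y$, and $I=F\oplus g\,K[x,y]$.
\item[b)] The $K[x]$-module $F$ has a homogeneous basis $f_1,\dots,f_n$ whose
image in $L_\kappa$ is linearly independent over $\kappa[x]$. The degrees
$d_i=\deg f_i$ satisfy
\begin{equation}\label{degrees}
\sum_{i=1}^{n}t^{d_i}=\sum_{j=0}^{n-1}t^{jq}-(1-t^p)\sum_d H(d)\,t^d .
\end{equation}
\end{itemize}
\end{lm}

\begin{proof}
a) The $K$-module $V=K[x,y]/I$ is free of rank $n$. By Cayley--Hamilton, $I$
contains the characteristic polynomial of multiplication by $y$ on $V$. Take for
$g$ its homogeneous component of degree $nq$, and apply (\ref{division}).

b) By a), the sequence $0\to F\to L_K\to V\to0$ is exact. In each degree it
splits over $K$. Hence each $F_d$ is free of finite rank over $K$, and
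$\overline F=F\otimes_K\kappa$ is a graded submodule of $L_\kappa$ with quotient
$V\otimes_K\kappa$. Having finite codimension in $L_\kappa\simeq\kappa[x]^n$,
the module $\overline F$ is free of rank $n$ over $\kappa[x]$. It has a
homogeneous basis, obtained by lifting one of $\overline F/x\overline F$.
Comparing the Hilbert series of $\overline F$, $L_\kappa$ and
$V\otimes_K\kappa$ gives (\ref{degrees}).

Lift this basis to homogeneous elements $f_i\in F$. In each degree, the map
$\bigoplus_i K[x](-d_i)\to F$ defined by the $f_i$ is a map of finite free
$K$-modules which is bijective over $\kappa$. It is therefore bijective.
\end{proof}

\noindent
Formula (\ref{degrees}) determines the $d_i$ up to order. As $\HH_{ab}(H)$ is
not empty, such integers exist, and we fix them for the rest of the paper.

Let $K$ be any $k$-algebra and let $f_1,\dots,f_n\in L_K$ be homogeneous of
degrees $d_1,\dots,d_n$. The coefficient of $y^j$ in $f_i$ is homogeneous of
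degree $d_i-jq$. So the determinant of $f=(f_i)$ in the basis
$1,y,\dots,y^{n-1}$ is a homogeneous element of $K[x]$ of degree
$\sum_i d_i-\sum_j jq$. This number is $np$, as one sees by differentiating
(\ref{degrees}) at $t=1$. The determinant thus has the form
\[
\delta(f)\,x^n,\qquad \delta(f)\in K .
\]
The scalar $\delta(f)$ is a unit if and only if the $f_i$ are linearly
independent over $\kappa[x]$ for every residue field $\kappa$ of $K$.

\section{The Cramer map}

In this section we define an open subset $U$ of an affine space and a morphism
$\pi:U\to\HH_{ab}(H)$.

Consider the pairs $(B,c)$, where $B$ is an $n\times n$ matrix and $c$ is a
column of size $n$, whose entries are homogeneous elements of $K[x]$ of degrees
\begin{equation}\label{format}
\deg B_{ij}=d_i-d_j+q,\qquad \deg c_i=d_i-(n-1)q .
\end{equation}
Each entry is an arbitrary scalar times a prescribed power of $x$, or is zero if
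the required degree is not in $p\NN$. These pairs are therefore the $K$-points
of an affine space $\A^N$. Writing $\adj$ for the adjugate matrix, put
\begin{equation}\label{cramer}
g=\det(y-B),\qquad f=\adj(y-B)\,c .
\end{equation}
Then $g$ is monic of degree $n$ in $y$ and homogeneous of degree $nq$. The entry
$(i,j)$ of $\adj(y-B)$ lies in $L_K$ and is homogeneous of degree
$d_i-d_j+(n-1)q$, so $f_i$ lies in $L_K$ and is homogeneous of degree $d_i$.
By Cramer's rule,
\begin{equation}\label{relation}
(y-B)\,f=g\,c .
\end{equation}
Finally, $\delta(f)$ is a polynomial in the coordinates of $(B,c)$. We let
$U\subset\A^N$ be the open subset where it is invertible.

\begin{prop}\label{map}
For every $k$-algebra $K$ and every $(B,c)\in U(K)$, the ideal
$I=(g,f_1,\dots,f_n)$ is a $K$-point of $\HH_{ab}(H)$. This defines a morphism
$\pi:U\to\HH_{ab}(H)$.
\end{prop}

\begin{proof}
Let $F=\sum_i K[x]f_i\subset L_K$. By (\ref{relation}), the $K[x]$-module
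$F+g\,K[x,y]$ is stable under multiplication by $y$, so it equals $I$. By
(\ref{division}), $K[x,y]/I=L_K/F$ is the cokernel of the graded map
\[
\bigoplus_i K[x](-d_i)\longrightarrow L_K
\]
defined by the $f_i$. Its part of degree $d$ is a map of finite free
$K$-modules. This map is injective over every residue field of $K$, because
$\delta(f)$ is a unit. Its cokernel is therefore locally free, of rank the
difference of the two ranks, and this difference is $H(d)$ by (\ref{degrees}).
The construction commutes with base change, so it defines a morphism.
\end{proof}

\begin{ex}
\normalfont
Let $p=q=1$, $H(0)=H(1)=1$, and $H(d)=0$ otherwise. Then $n=2$,
$(d_1,d_2)=(1,2)$, and
\[
B=\begin{pmatrix}\beta_1x&\beta_2\\ \beta_3x^2&\beta_4x\end{pmatrix},\qquad
c=\begin{pmatrix}\gamma_1\\ \gamma_2x\end{pmatrix},\qquad
f_1=\gamma_1y+(\beta_2\gamma_2-\beta_4\gamma_1)x .
\]
The map $\pi$ sends $(B,c)\in U$ to $(f_1)+(x,y)^2$. It reaches every point of
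$\HH_{ab}(H)=\PP^1$, including the two monomial ideals.
\end{ex}

\section{Surjectivity and conclusion of the proof}

It remains to see that the formulas (\ref{cramer}) recover every ideal.

\begin{prop}\label{onto}
For every local $k$-algebra $K$, the map $\pi:U(K)\to\HH_{ab}(H)(K)$ is
surjective.
\end{prop}

\begin{proof}
Let $I$ be a $K$-point of $\HH_{ab}(H)$. Take $g$, $F$ and $f_1,\dots,f_n$ as in
lemma~\ref{basis}, numbered so that $\deg f_i=d_i$. Then $I=(g,f_1,\dots,f_n)$
and $\delta(f)$ is a unit.

Let $c_i\in K[x]$ be the coefficient of $y^n$ in $yf_i$. The element
$yf_i-c_ig$ lies in $I\cap L_K=F$, so it equals $\sum_jB_{ij}f_j$ for unique
$B_{ij}\in K[x]$. The pair $(B,c)$ has the degrees (\ref{format}) and satisfies
(\ref{relation}). We only have to check that it satisfies (\ref{cramer}).

Let $R=K[x,x^{-1}]$. The determinant $\delta(f)x^n$ is a unit of $R$, so the
$f_i$ form an $R$-basis of $R[y]/(g)$. Multiplication by $y$ on this module has
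characteristic polynomial $g$, and by (\ref{relation}) its matrix in the basis
$f$ is the transpose of $B$. Hence $g=\det(y-B)$. Multiplying (\ref{relation})
by $\adj(y-B)$ now gives
\[
g\,f=g\,\adj(y-B)\,c .
\]
The monic polynomial $g$ is not a zero divisor, so $f=\adj(y-B)\,c$. Thus
$(B,c)\in U(K)$ and $\pi(B,c)=I$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Proposition~\ref{onto}, applied to fields, shows that $\pi$ is surjective. So
$U$ is a non-empty open subset of $\A^N$, and its image $\HH_{ab}(H)$ is
irreducible.

A scheme $X$ of finite type over $k$ is smooth if $X(K')\to X(K)$ is surjective
for every surjection $K'\to K$ of Artin local $k$-algebras \cite[17.14.2]{ega}.
Given a $K$-point $I$ of $\HH_{ab}(H)$, write $I=\pi(B,c)$ by
proposition~\ref{onto}, and lift the coordinates of $(B,c)$ to $K'$ in any way.
Since $\delta(f)$ remains a unit, the lifted pair lies in $U(K')$. Its image
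under $\pi$ lifts $I$. Hence $\HH_{ab}(H)$ is smooth.
\end{proof}

\section{Rational curves and the minimal staircase}\label{consequences}

We end with the two consequences announced in the introduction.

\begin{coro}
The variety $\HH_{ab}(H)$ is unirational. Any two of its $k$-points lie in the
image of a morphism from an open subset of $\A^1$.
\end{coro}

\begin{proof}
The morphism $\pi$ is surjective and $U$ is rational. Lift the two points to
$U$, and restrict $\pi$ to a line through the lifts.
\end{proof}

\noindent
Suppose now that $q>0$. A staircase is the set of monomials outside a monomial
ideal. It is compatible with $H$ if it has $H(d)$ elements of degree $d$ for
every $d$. As in \cite{evain}, let $\leq$ compare monomials first by degree and
then by increasing exponent of $y$.

\begin{coro}[Evain]
There is a staircase $E_m$ compatible with $H$ such that, for every compatible
staircase $E$ and every monomial $\mu$,
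\[
\#\{\nu\in E_m,\ \nu\leq\mu\}\ \leq\ \#\{\nu\in E,\ \nu\leq\mu\}.
\]
\end{coro}

\begin{proof}
Let $\preceq$ be the monomial order which compares first by degree and then by
decreasing exponent of $y$. For a $k$-point $I$ of $\HH_{ab}(H)$, let $E(I)$ be
the staircase of its initial ideal for $\preceq$. The $E(I)$ are exactly the
compatible staircases. The number $\#\{\nu\in E(I),\ \nu\preceq\mu\}$ is the
dimension of the subspace of $k[x,y]/I$ spanned by the monomials
$\nu\preceq\mu$. It is lower semicontinuous in $I$, and it is identically $n$
for all but finitely many $\mu$. By irreducibility, one ideal $I_0$ maximizes
all these numbers at once. Compatible staircases have the same number of
elements in each degree, and within one degree the orders $\leq$ and $\preceq$
are opposite. So $E_m=E(I_0)$ minimizes the counts for $\leq$.
\end{proof}

\end{document}
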